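\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,mathtools}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tu}{T_{\mathrm{u}}}
\newcommand{\Tc}{T_{\mathrm{c}}}
\newcommand{\Fu}{F_{\mathrm{u}}}
\newcommand{\Uu}{U_{\mathrm{u}}}
\newcommand{\Su}{S_{\mathrm{u}}}
\newcommand{\Rc}{R_{\mathrm{c}}}
\newcommand{\Rpot}{R_{\mathrm{pot}}}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{definition}[theorem]{\textbf{Definition}}

\begin{document}
\title{A Short Proof of Threshold Saturation for\\
Spatially Coupled Sparse Superposition Codes}
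\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier, Dia and Macris showed that the state evolution of spatially coupled
sparse superposition codes on the AWGN channel reaches the error floor at all
rates below the potential threshold. In this note we give an elementary and
self-contained proof of their theorem, for the same ensemble and the same
class of possibly asymmetric couplings. There are two steps. The running
maximum of a fixed point profile is a subsolution of state evolution, and
summing this inequality over space compares two Riemann sums for the
underlying potential. No coupled potential, Hessian estimate, auxiliary
recursion or continuum limit is needed. The constant in the required coupling
window is explicit and does not depend on the section size.
\end{abstract}

\section{Introduction}
Sparse superposition (SS) codes achieve the capacity of the additive white
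Gaussian noise channel (AWGNC) under optimal decoding \cite{JB}. Approximate
message passing (AMP) decoding stalls at a lower rate, and spatial coupling
is one way to close the gap \cite{BK,RHV}. At a fixed section size, the effect
of coupling is described by a theorem of Barbier, Dia and Macris \cite{BDM}.
If the rate is below the \emph{potential threshold} and the coupling window
exceeds a constant divided by the free energy gap, then every fixed point of
the coupled state evolution (SE) lies below the error floor of the underlying
ensemble. This is \emph{threshold saturation}.

Our aim is to prove this theorem with as little machinery as possible. It is
restated below as Theorem~\ref{th:main}, and its consequence for thresholds as
Corollary~\ref{cor:main}. As in \cite{BDM}, both are statements about SE. The
relation between SE and the decoder is a separate question, treated in
\cite{RHV}.

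Two general routes to threshold saturation are relevant here. The
\emph{potential method} \cite{YJNP12,YJNP14,KYMP} is the one followed in
\cite{BDM,BDM19}, and it remains in use \cite{KasaiMN}. One constructs a
potential for the whole chain and checks that fixed points are stationary.
One then obtains a monotone profile, from the shape of the fixed point or from
a modified one-sided recursion, and shifts it by one position. The change of
potential is evaluated once by telescoping and once by a Taylor expansion,
which requires a bound on the Hessian. For SS codes this bound takes up an
appendix of \cite{BDM19}.

The second route is the \emph{spatial integration} of Kudekar, Richardson and
Urbanke \cite{KRU}, which reads the underlying potential directly off a
monotone fixed point, in continuous or discrete space. Kasai
\cite[Lemma~3.1]{Kasai} recently gave a short continuum identity of this kind
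that also applies to monotone subsolutions. Both works assume an even coupling
kernel. They obtain their monotone profiles from a separate construction
(traveling waves in \cite{KRU}, the limit of a capped iteration in
\cite{Kasai}), and then transfer the conclusion from the continuum to the
lattice.

These two works are the closest to ours. Lemma~\ref{lem:area} is a lattice
form of spatial integration, and the idea of weighting by increments and
moving the kernel onto them belongs to them. Our main simplification is that
the monotone profile comes for free: the \emph{running maximum} of any fixed
point is a subsolution (Lemma~\ref{lem:sat}). This is an instance of the
principle, familiar from Perron's method, that a maximum of subsolutions is a
subsolution. For a unimodal fixed point it gives the saturated profile of
\cite{BDM}, but we never need to know the shape of the fixed point. On the
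lattice, the integration step then reduces to comparing upper and lower
Riemann sums of monotone functions, and symmetry of the kernel plays no role.

Sec.~\ref{sec:ens} recalls the ensembles, and Sec.~\ref{sec:se} recalls SE and
writes the potential as an area. Sec.~\ref{sec:prop} places the coupled system
on the infinite line. Threshold saturation is proved in Sec.~\ref{sec:proof}.
No result of the works cited above is used.

\section{Code ensembles}\label{sec:ens}
The ensembles are those of \cite{BDM}. We write $\{i:j\}$ for
$\{i,\dots,j\}$.

\subsection{The underlying ensemble}
A message $\bs$ consists of $L$ sections, each a standard basis vector of
$\mathbb{R}^B$, where $B\ge2$ is the \emph{section size}. It is encoded as
$\bF\bs$, where $\bF\in\mathbb{R}^{M\times LB}$ has i.i.d.\
$\mathcal{N}(0,1/L)$ entries. The rate is $R=L\log_2(B)/M$, and the channel
adds i.i.d.\ $\mathcal{N}(0,\sigma^2)$ noise with $\sigma^2>0$.

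\subsection{The spatially coupled ensemble}
Fix an integer \emph{coupling window} $w\ge1$ and a number of blocks
$\Gamma>8w$. The \emph{design function} $g_w$ vanishes outside $[-1,1]$. On
$[-1,1]$ it is at least $g_0>0$ and is $g_*$-Lipschitz, with $g_0,g_*$
independent of $w$. It need not be even. It is normalized so that the weights
\begin{equation*}
a_k\defeq\frac{g_w(k/w)}{2w+1},\qquad k\in\Z,
\end{equation*}
sum to one. Thus $g_w(k/w)\le1$ for some $|k|\le w$, and the Lipschitz
property gives
\begin{equation}\label{eq:abar}
0\le a_k\le\bar a\defeq\frac{1+2g_*}{2w+1}\qquad\text{for all }k.
\end{equation}

The coding matrix is cut into $\Gamma\times\Gamma$ blocks. Entries of block
$(r,c)$ have variance $J_{r,c}/L$, where
$J_{r,c}\defeq\Gamma\gamma_r a_{r-c}$ and $\gamma_r$ is chosen so that
$\sum_{c=1}^\Gamma J_{r,c}=\Gamma$. Rows whose window fits inside the matrix
need no correction:
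\begin{equation}\label{eq:bulk}
J_{r,c}/\Gamma=a_{r-c}\qquad\text{for }r\in\{w+1:\Gamma-w\}.
\end{equation}
The $4w$ blocks of the message at each end form the \emph{seed} and are
revealed to the decoder.

\section{State evolution and potential formulation}\label{sec:se}
We express the definitions of \cite{BDM} in terms of the precision
$\tau=\Sigma^{-2}$ instead of the effective noise $\Sigma$.

\subsection{State evolution}
Let $\bs$ now be a single uniformly random section, and let $\bz$ be an
independent standard Gaussian vector in $\mathbb{R}^B$. For $\tau>0$ put
$\lambda\defeq\sqrt{\tau\log_2 B}$. The \emph{denoiser} is the posterior mean
of $\bs$ given $\bs+\bz/\lambda$. Its components and its mean square error
(MSE) are
\begin{equation*}
f_i\defeq\frac{e^{\lambda^2s_i+\lambda z_i}}
{\sum_{k=1}^Be^{\lambda^2s_k+\lambda z_k}},\qquad
m(\tau)\defeq\Ex\sum_{i=1}^B(f_i-s_i)^2 .
\end{equation*}
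The function $m$ is continuous and positive. Since the posterior mean
minimizes the MSE, $m\le1$ (compare with the estimate $0$) and $m$ is
non-increasing (a lower precision can be simulated by adding noise). Let
\begin{equation*}
h(E)\defeq\frac1{R(\sigma^2+E)},
\end{equation*}
which is strictly decreasing. The \emph{SE operator of the underlying system}
is $\Tu(E)\defeq m(h(E))$. It is a continuous non-decreasing map of $[0,1]$
into itself. Hence the iterates of any $E\in[0,1]$ are monotone and converge
to a fixed point $\Tu^{(\infty)}(E)$.

\begin{definition}[MSE floor and basin of attraction]
The floor is $E_0\defeq\Tu^{(\infty)}(0)$, and its basin is
$\mathcal{V}_0\defeq\{E\in[0,1]\mid\Tu^{(\infty)}(E)=E_0\}$.
\end{definition}

Note that $E_0\ge\Tu(0)>0$. The coupled system is described by an \emph{error
profile} $\bE\in[0,1]^\Gamma$ and the \emph{coupled SE operator}
\begin{equation}\label{eq:Tc}
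[\Tc(\bE)]_r\defeq\sum_{c=1}^\Gamma\frac{J_{r,c}}{\Gamma}\,
m\Bigl(\sum_{r'=1}^\Gamma\frac{J_{r',c}}{\Gamma}\,h(E_{r'})\Bigr).
\end{equation}
The seed pins $E_r$ to $0$ on
$\mathcal{A}\defeq\{1:3w\}\cup\{\Gamma-3w+1:\Gamma\}$, and SE updates the other
coordinates by \eqref{eq:Tc}. A \emph{fixed point profile} $\bE^*$ therefore
satisfies $E_r^*=0$ for $r\in\mathcal{A}$ and $E_r^*=[\Tc(\bE^*)]_r$ otherwise.

\begin{definition}[Degradation]
We write $\bE\preceq\bE'$ if $E_r\le E'_r$ for every $r$, and $\bE\prec\bE'$
if moreover $\bE\ne\bE'$.
\end{definition}

The operator $\Tc$ is continuous, preserves $\preceq$, and maps $[0,1]^\Gamma$
into itself. So SE started from the value $1$ outside $\mathcal{A}$ decreases
to a fixed point profile, denoted $\Tc^{(\infty)}(\mathbf{1})$. Let $\bE_0$ be
the constant profile with value $E_0$.

\begin{definition}[Threshold of the coupled ensemble]\label{def:Rc}
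With $\Gamma\to\infty$ taken before $w\to\infty$,
\begin{equation*}
\Rc\defeq\liminf_{\Gamma,w\to\infty}\,
\sup\{R>0\mid\Tc^{(\infty)}(\mathbf{1})\prec\bE_0\}.
\end{equation*}
\end{definition}

\subsection{Potential formulation}
We only need the potential of the underlying ensemble. It is
$\Fu(E)\defeq\Uu(E)-\Su(h(E))$, where
\begin{align*}
\Uu(E)&\defeq\frac1{2R}\log_2\Bigl((\sigma^2+E)\,e^{-E/(\sigma^2+E)}\Bigr),\\
\Su(\tau)&\defeq\Ex\log_B\Bigl(1+\sum_{i=2}^B
e^{\lambda(z_i-z_1)-\lambda^2}\Bigr).
\end{align*}

\begin{definition}[Free energy gap and potential threshold]
The gap is $\Delta\Fu\defeq\inf_{E\in[0,1]\setminus\mathcal{V}_0}
(\Fu(E)-\Fu(E_0))$, with $\inf\emptyset=\infty$. The threshold $\Rpot$ is the
largest value such that $\Delta\Fu>0$ for all $R<\Rpot$.
\end{definition}

In \cite{BDM} the threshold is written as $\sup\{R\mid\Delta\Fu>0\}$, and
$R<\Rpot$ is used to mean that the gap is positive. We prove the theorem at
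\emph{every} rate with a positive gap, so nothing is lost by our wording.

The next lemma expresses potential differences as the signed area between the
graphs of $h^{-1}$ and $m$. It amounts to the I-MMSE relation \cite{GSV},
which is quickly checked in this case.

\begin{lemma}\label{lem:pot}
For $0\le E_-\le E_+\le1$ and $I\defeq[h(E_+),h(E_-)]$,
\begin{equation*}
\Fu(E_+)-\Fu(E_-)=\frac1{2\ln2}\int_I\bigl(h^{-1}(\tau)-m(\tau)\bigr)\,d\tau .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
By symmetry we may take $s_1=1$ in the definition of $m$. Gaussian integration
by parts gives $\Ex[z_if_i]=\lambda\Ex[f_i(1-f_i)]$. Differentiating under the
expectation (the $f_i$ are bounded) and using $\sum_if_i=1$ and $\Ex z_1=0$,
\begin{align*}
\ln(B)\frac{d\Su}{d\lambda}
&=\Ex\sum_{i=2}^Bf_i\,(z_i-z_1-2\lambda)\\
&=\lambda\,\Ex\Bigl[1-\sum_{i=1}^Bf_i^2-2(1-f_1)\Bigr]=-\lambda\,m(\tau).
\end{align*}
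As $\lambda^2=\tau\log_2B$, this says $2\ln(2)\Su'(\tau)=-m(\tau)$. Direct
differentiation gives $2\ln(2)\Uu'(E)=-Eh'(E)$. Therefore
$2\ln(2)\Fu'(E)=-h'(E)\,(E-m(h(E)))$. Integrate and substitute $\tau=h(E)$.
\end{IEEEproof}

\section{Properties of the coupled system}\label{sec:prop}
The boundaries disappear if we work on the infinite line and settle for an
inequality. For $\bx\in[0,1]^{\Z}$ define
\begin{equation}\label{eq:T}
\tau_c\defeq\sum_{r\in\Z}a_{r-c}\,h(x_r),\quad
[\cT\bx]_r\defeq\sum_{c\in\Z}a_{r-c}\,m(\tau_c).
\end{equation}
The operator $\cT$ preserves $\preceq$, because $h$ and $m$ both reverse
order. It commutes with shifts, and it maps the constant profile $E$ to the
constant profile $\Tu(E)$.

\begin{definition}[Subsolution]
A profile $\bx\in[0,1]^{\Z}$ is a subsolution if $\bx\preceq\cT\bx$.
\end{definition}

\begin{lemma}\label{lem:ext}
A fixed point profile $\bE^*$, extended to $\Z$ by zeros, is a subsolution.
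\end{lemma}
\begin{IEEEproof}
If $r\notin\{3w+1:\Gamma-3w\}$, then $E_r^*=0\le[\cT\bE^*]_r$. Otherwise, note
that the $r$-th components of \eqref{eq:Tc} and \eqref{eq:T} involve only rows
and columns within distance $2w$ of $r$. These lie in $\{w+1:\Gamma-w\}$, so
\eqref{eq:bulk} gives $E_r^*=[\Tc(\bE^*)]_r=[\cT\bE^*]_r$.
\end{IEEEproof}

\section{Proof of threshold saturation}\label{sec:proof}
Let $\bE^*$ be any fixed point profile, extended by zeros. Define its
\emph{saturated profile} $\bx$ as the running maximum
\begin{equation*}
x_r\defeq\max\Bigl(E_0,\ \max_{j\le r}E_j^*\Bigr),\qquad r\in\Z .
\end{equation*}
It is non-decreasing, equals $E_0$ for $r\le0$, and equals
$E_{\max}\defeq x_\Gamma$ for $r\ge\Gamma$. Our goal is to show that
$E_{\max}=E_0$.

\subsection{Saturation by a running maximum}
\begin{lemma}\label{lem:sat}
The saturated profile is a subsolution.
\end{lemma}
\begin{IEEEproof}
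The profile $\bx$ is the pointwise maximum of the constant $E_0$ and of the
shifts $(E^*_{r-k})_{r\in\Z}$, $k\ge0$. Each of these profiles $\mathbf{y}$ is
a subsolution, by $\Tu(E_0)=E_0$ or by Lemma~\ref{lem:ext} and shift
invariance. So $\mathbf{y}\preceq\cT\mathbf{y}\preceq\cT\bx$. Take the maximum
over $\mathbf{y}$.
\end{IEEEproof}

\subsection{Evaluation of the potential change by Riemann sums}
Set
\begin{equation}\label{eq:K}
K\defeq\frac{1+2g_*}{4\ln(2)\,R\,\sigma^2(1+\sigma^2)} .
\end{equation}

\begin{lemma}\label{lem:area}
We have $\Fu(E_{\max})-\Fu(E_0)<K/w$.
\end{lemma}
\begin{IEEEproof}
Let $I\defeq[h(E_{\max}),h(E_0)]$ and let $\tau_c$ be as in \eqref{eq:T}. The
sequences $(h(x_r))_r$ and $(\tau_c)_c$ are non-increasing. Both equal
$h(E_0)$ far to the left and $h(E_{\max})$ far to the right. Each therefore
cuts $I$ into finitely many intervals, of lengths
\begin{equation*}
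d_r\defeq h(x_{r-1})-h(x_r),\qquad\delta_c\defeq\tau_{c-1}-\tau_c .
\end{equation*}
Since $\tau_{c-1}=\sum_ra_{r-c}h(x_{r-1})$, we have by \eqref{eq:abar}
\begin{equation}\label{eq:mesh}
\delta_c=\sum_ra_{r-c}\,d_r\le\bar a\,|I| .
\end{equation}
On $[h(x_r),h(x_{r-1})]$ we have $h^{-1}\le x_r$. Using this, then
Lemma~\ref{lem:sat}, and then the equality in \eqref{eq:mesh},
\begin{align}
\int_Ih^{-1}\le\sum_rd_r\,x_r
&\le\sum_{r,c}d_r\,a_{r-c}\,m(\tau_c)\nonumber\\
&=\sum_c\delta_c\,m(\tau_c).\label{eq:upper}
\end{align}
On $[\tau_c,\tau_{c-1}]$ we have $m\ge m(\tau_{c-1})$, so
$\int_Im\ge\sum_c\delta_c\,m(\tau_{c-1})$. Subtracting,
\begin{equation*}
\int_I(h^{-1}-m)\le\sum_c\delta_c\bigl(m(\tau_c)-m(\tau_{c-1})\bigr)
\le\bar a\,|I| .
\end{equation*}
The last step uses \eqref{eq:mesh} and the fact that the increments of
$m(\tau_c)$ are non-negative with sum at most $1$. Finally,
$|I|\le h(0)-h(1)=1/(R\sigma^2(1+\sigma^2))$ and $\bar a<(1+2g_*)/(2w)$, so
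Lemma~\ref{lem:pot} gives the claim.
\end{IEEEproof}

\begin{theorem}\label{th:main}
Consider the spatially coupled SS ensemble on the AWGNC at a rate $R<\Rpot$,
or more generally at any rate with $\Delta\Fu>0$. Let $w>K/\Delta\Fu$ and
$\Gamma>8w$, where the constant $K$ of \eqref{eq:K} is independent of $w$,
$\Gamma$, $B$ and $g_0$. Then $\bE^*\prec\bE_0$ for every fixed point profile
$\bE^*$ of the coupled SE.
\end{theorem}
\begin{IEEEproof}
Suppose that $E_{\max}>E_0$. As $\bx$ is a subsolution lying below the
constant $E_{\max}$,
\begin{equation*}
E_{\max}=x_\Gamma\le[\cT\bx]_\Gamma\le\Tu(E_{\max}).
\end{equation*}
The iterates of $E_{\max}$ under $\Tu$ are then non-decreasing, so
$E_{\max}\notin\mathcal{V}_0$. By Lemma~\ref{lem:area},
\begin{equation*}
\Delta\Fu\le\Fu(E_{\max})-\Fu(E_0)<K/w,
\end{equation*}
contrary to the choice of $w$. Hence $E_{\max}=E_0$, that is,
$\bE^*\preceq\bE_0$. The relation is strict because $E_1^*=0<E_0$.
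\end{IEEEproof}

\begin{corollary}\label{cor:main}
The threshold of the coupled ensemble satisfies
$\Rc\ge\sup\{R\mid\Delta\Fu>0\}\ge\Rpot$.
\end{corollary}
\begin{IEEEproof}
Fix $R$ with $\Delta\Fu>0$. Theorem~\ref{th:main} gives
$\Tc^{(\infty)}(\mathbf{1})\prec\bE_0$ for all $w>K/\Delta\Fu$ and
$\Gamma>8w$. So $\Rc\ge R$ by Definition~\ref{def:Rc}.
\end{IEEEproof}

We close with two remarks, neither of which is needed above. First, outside
$\mathcal{A}$ the proof only requires $E_r^*\le[\Tc(\bE^*)]_r$. It therefore
also covers the variant of SE in which the terms of \eqref{eq:Tc} belonging to
seed columns are set to zero.

Second, using trapezoids in place of rectangles improves the dependence on the
gap (compare the second order discretization bound for even kernels in
\cite{KRU}). Lemma~\ref{lem:sat} at position $r-1$ reads
$x_{r-1}\le\sum_ca_{r-c}m(\tau_{c-1})$. Since $h^{-1}$ is convex,
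\eqref{eq:upper} can be replaced by
\begin{equation*}
\int_Ih^{-1}\le\sum_rd_r\frac{x_{r-1}+x_r}2
\le\sum_c\delta_c\frac{m(\tau_{c-1})+m(\tau_c)}2 .
\end{equation*}
The function $m$ is smooth for $\tau>0$; let $m_2$ be the maximum of $|m''|$ on
$[h(1),h(0)]$. The last sum exceeds $\int_Im$ by at most
$m_2\sum_c\delta_c^3/12\le m_2\bar a^2|I|^3/12$. Thus the conclusion of
Theorem~\ref{th:main} also holds for $w>K'/\sqrt{\Delta\Fu}$, where $K'$ may
depend on $B$ but not on $w$ or $\Gamma$.

\end{document}
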